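\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}

\title{An elementary approach to the solution semigroup and the ergodic
problem for contact Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{WWY19}, K.~Wang, L.~Wang and J.~Yan proved two theorems for
Hamiltonians $H(x,u,p)$ on a closed manifold that are Tonelli in $p$ and
Lipschitz in $u$: 1. The equation $w_t+H(x,w,w_x)=0$ is solved by a semigroup
which can be expressed through the implicit action function; 2. The equation
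$H(x,u,u_x)=c$ has a viscosity solution for some constant $c$. We give short
proofs of both. The constant $c$ is found from the connectedness of the real
line, and a single inequality, obtained by integrating along a geodesic,
supplies both the boundedness and the equicontinuity that are needed. The proof
of the second theorem uses no fixed point theorem, Perron method, comparison
principle or minimizing curve.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a compact connected smooth Riemannian manifold without boundary, and
let $H=H(x,u,p)$ be a function of class $C^3$ on $T^*M\times\R$. This paper has
two aims: \emph{1)} to give a direct construction and representation of the
solution semigroup of
\begin{equation}\label{ehj}
w_t+H(x,w,w_x)=0,\quad (x,t)\in M\times(0,+\infty);
\end{equation}
\emph{2)} to give an elementary solution of the ergodic problem, which asks for
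a function $u$ and a constant $c$ with
\begin{equation}\label{shj}
H(x,u,u_x)=c,\quad x\in M.
\end{equation}

The hypotheses are those of \cite{WWY19}:
\begin{itemize}
\item[\textbf{(H1)}] $\partial^2H/\partial p^2$ is everywhere positive definite;
\item[\textbf{(H2)}] $p\mapsto H(x,u,p)$ is superlinear for each $(x,u)$;
\item[\textbf{(H3)}] $|\partial H/\partial u|\leq\lambda$ for some constant
$\lambda>0$.
\end{itemize}

Let $L$ be the Legendre transform of $H$ in $p$. The first theorem refers to the
implicit action function, which is defined by the following result of the
earlier paper \cite{WWY17}.

\begin{proposition}[Implicit variational principle \cite{WWY17}]\label{VP}
To each $(y,a)\in M\times\R$ corresponds a continuous function $h_{y,a}$ on
$M\times(0,+\infty)$ such that
\begin{equation}\label{iaf}
h_{y,a}(x,t)=a+\min_{\gamma}\int_0^t
L\big(\gamma(s),h_{y,a}(\gamma(s),s),\dot\gamma(s)\big)\,ds,
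\end{equation}
where $\gamma:[0,t]\to M$ runs over the Lipschitz curves from $y$ to $x$. Along
a minimizer $\gamma$, the function $r(s)=h_{y,a}(\gamma(s),s)$ satisfies
$\dot r=L(\gamma,r,\dot\gamma)$ and tends to $a$ as $s\to0^+$.
\end{proposition}

We use this proposition only in Section \ref{sec:rep}, to identify $h$ with a
function that we construct independently. Solutions are understood in the sense
of Crandall and Lions \cite{CL}.

\begin{definition}
A continuous function $w$ is a viscosity subsolution (resp.\ supersolution) of
\eqref{ehj} if $\phi_t+H(x,w,\phi_x)\leq0$ (resp.\ $\geq0$) at each local
maximum (resp.\ minimum) point of $w-\phi$ in $M\times(0,+\infty)$, for each
$C^1$ function $\phi$. It is a viscosity solution if it is both. For
\eqref{shj}, the same definition is made on $M$ with the expression
$H(x,u,\phi_x)-c$.
\end{definition}

The two main results of \cite{WWY19}, numbered 1.4 and 1.5 there, read as
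follows.

\begin{theorem}\label{thehj}
There is a semigroup $\{T_t\}_{t\geq0}$ on $C(M,\R)$ such that, for every
$\varphi\in C(M,\R)$, the function $w(x,t)=T_t\varphi(x)$ is the only viscosity
solution of \eqref{ehj} in $C(M\times[0,+\infty),\R)$ with
$w(\cdot,0)=\varphi$. Moreover,
\begin{equation}\label{rep}
T_t\varphi(x)=\inf_{y\in M}h_{y,\varphi(y)}(x,t),\quad x\in M,\ t>0.
\end{equation}
\end{theorem}

Write $T^c_t$ for the semigroup of $H-c$, whose Lagrangian is $L+c$.

\begin{theorem}\label{thshj}
Equation \eqref{shj} has a viscosity solution for some $c\in\R$. More
precisely, for every $\varphi\in C(M,\R)$ one can choose $c$ so that
$T^c_t\varphi(x)$ is bounded on $M\times[0,+\infty)$ and
$\liminf_{t\to+\infty}T^c_t\varphi$ is a Lipschitz viscosity solution of
\eqref{shj}.
\end{theorem}

Our proof of Theorem \ref{thshj} runs as follows. The constants $c$ for which
some $T^c_n\varphi$ lies strictly above $\varphi$ form a nonempty open set, and
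so do those for which some $T^c_n\varphi$ lies strictly below $\varphi$. The two
sets are disjoint, so some $c$ belongs to neither. For this $c$, the
Harnack-type inequality
\[
\operatorname{arsinh}T^c_\tau f(y)\leq\operatorname{arsinh}f(x)+K\tau,
\qquad d(x,y)\leq\tau,
\]
shows first that the orbit of $\varphi$ is bounded, and then that the functions
$\inf_{t\geq s}T^c_t\varphi$ are equi-Lipschitz. Their limit is the solution.

For $H$ independent of $u$, the ergodic problem was solved by Lions,
Papanicolaou and Varadhan \cite{LPV} and by Fathi \cite{Fat97}. The proof of
Theorem \ref{thshj} in \cite{WWY19} passes through a priori compactness of
minimizers, Lipschitz dependence of $h$ on its four arguments, a second,
backward action function, and a case analysis of two blow-up thresholds. The
simplest later proof that we know is that of Jing, Mitake and Tran
\cite[Theorem 1.2]{JMT}, written on the torus. They solve an auxiliary
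discounted equation by Perron's method, control its solution operator by the
comparison principle and a gradient bound, and apply Schauder's fixed point
theorem. The present proof needs none of these tools: its analytic input is the
variation of constants formula for a scalar linear equation, and its
topological input is the connectedness of $\R$. It also gives the assertion
about each $\varphi$, which the fixed point argument does not address. On the
other hand, \cite{JMT} allows nonconvex Hamiltonians, and our method does not.

Theorem \ref{thehj} has been extended to less regular Hamiltonians in
\cite{NWY}, by iteration and Tonelli's theorem, and in \cite{IWWY}, through
semicontinuous solutions. We define $T_t$ by Herglotz' variational principle, as
do Cannarsa, Cheng, Jin, Wang and Yan \cite{CCJWY}; see \cite{CCWY} for its
relation with the implicit principle. Those two papers develop the existence
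and regularity theory of Herglotz minimizers. Here the infimum defining $T_t$
never has to be attained.

Several other ideas are borrowed. That an orbit which keeps meeting $\varphi$ is
bounded, and that the lower limit of a bounded orbit is stationary, are steps of
the proof in \cite{WWY19}. What we contribute is the choice of $c$ by
connectedness and the derivation of both steps from the inequality above.
Related solvability criteria, stated through the inequalities
$T_t\varphi\geq\varphi$ and $T_s\psi\leq\psi$, appear in \cite{NWY,WY}. Taking
the infimum of an orbit to get a subsolution is familiar from weak KAM theory
\cite{Fat08}. Reading off the viscosity property from monotonicity and the
action on smooth functions is the method of \cite{AGLM}; see also \cite{Bit}.
The passage from regularity in $t$ to regularity in $x$ in Section
\ref{sec:cauchy} is also used in \cite{IS}.

Section 2 contains the preliminaries, and Section 3 defines the semigroup and
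proves its basic properties. Theorem \ref{thehj} is proved in Section 4 and
Theorem \ref{thshj} in Section 5; the two proofs are independent of each other.
The Appendix proves the classical comparison lemma used for uniqueness in
Theorem \ref{thehj}.

\vskip0.2cm
\textbf{Notations}.
\begin{itemize}
\item $d$ is the Riemannian distance and $D$ is the diameter of $M$.
\item $B(M)$ is the space of all bounded functions $M\to\R$, with the supremum
norm $\|\cdot\|_0$.
\item $\sigma=\operatorname{arsinh}$. It is an odd increasing bijection of $\R$
with $\sigma'(r)=(1+r^2)^{-1/2}$.
\item All curves are Lipschitz continuous.
\end{itemize}

\section{Preliminaries and definitions}

\noindent\emph{The Lagrangian}. By (H1) and (H2), the function
\[
L(x,u,v)=\sup_{p\in T^*_xM}\{\langle p,v\rangle-H(x,u,p)\}
\]
is finite and continuous, and
\begin{equation}\label{fenchel}
L(x,u,v)-\langle p,v\rangle\geq-H(x,u,p),\quad
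\text{with equality if } v=\frac{\partial H}{\partial p}(x,u,p).
\end{equation}
By (H3), it is $\lambda$-Lipschitz in $u$.

\vskip0.2cm
\noindent\emph{The Herglotz action}. Given a curve $\gamma:[0,t]\to M$ and
$a,c\in\R$, consider
\begin{equation}\label{ode}
\dot r=L(\gamma,r,\dot\gamma)+c\quad\text{a.e.},\qquad r(0)=a.
\end{equation}
The right-hand side is measurable in time, bounded at $r=0$ and
$\lambda$-Lipschitz in $r$, so there is a unique Lipschitz solution on $[0,t]$.
We set $\Phi^c_\gamma(a)=r(t)$. The same notation is used for curves defined on
other intervals, and the superscript is dropped when $c=0$. Concatenating two
curves composes the corresponding maps.

\begin{lemma}[Variation of constants]\label{voc}
Let $z:[0,t]\to\R$ be Lipschitz, and let $g$ be bounded and measurable with
$|\dot z-g|\leq\lambda|z|$ a.e. Then
\[
z(t)=E(0)z(0)+\int_0^tE(s)g(s)\,ds
\]
for some continuous function $E$ with $e^{-\lambda t}\leq E\leq e^{\lambda t}$.
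\end{lemma}

\begin{proof}
Write $\dot z=\theta z+g$ with $\theta$ measurable and $|\theta|\leq\lambda$.
For $E(s)=\exp\int_s^t\theta$ we have $(Ez)'=Eg$.
\end{proof}

Taking for $z$ the difference of two solutions of \eqref{ode}, with $g=c'-c$, we
get
\begin{equation}\label{diff}
\Phi^{c'}_\gamma(a')-\Phi^c_\gamma(a)=\alpha(a'-a)+\beta t(c'-c)
\quad\text{for some }\alpha,\beta\in[e^{-\lambda t},e^{\lambda t}].
\end{equation}
In particular $\Phi^c_\gamma$ is continuous and increasing, so it commutes with
infima.

\section{The Herglotz semigroup}

For $f\in B(M)$, $c\in\R$ and $t\geq0$, define
\begin{equation}\label{defT}
T^c_tf(x)=\inf\big\{\Phi^c_\gamma\big(f(\gamma(0))\big)\ :\
\gamma:[0,t]\to M,\ \gamma(t)=x\big\},\qquad T_t=T^0_t.
\end{equation}
This function is bounded, uniformly for $t$ in a bounded interval. Indeed, apply
Lemma \ref{voc} with $z=r$ and $g=L(\gamma,0,\dot\gamma)+c$. The inequality
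$g\geq c-\max_MH(\cdot,0,0)$ gives a lower bound, and constant curves give an
upper bound.

\subsection{Monotonicity and a Harnack-type inequality}

\begin{proposition}\label{basic}
\begin{itemize}
\item[(i)] $\{T^c_t\}_{t\geq0}$ is an order-preserving semigroup on $B(M)$, and
$T^c_t(\inf_if_i)=\inf_iT^c_tf_i$ for every uniformly bounded family $(f_i)$.
\item[(ii)] $\|T^{c'}_tf'-T^c_tf\|_0\leq
e^{\lambda t}\big(\|f'-f\|_0+t|c'-c|\big)$.
\item[(iii)] If $c'\geq c$, then
$T^{c'}_tf\geq T^c_tf+te^{-\lambda t}(c'-c)$.
\end{itemize}
\end{proposition}

\begin{proof}
Since each $\Phi^c_\gamma$ preserves order and infima, so does $T^c_t$. Clearly
$T^c_0$ is the identity. Cut a curve of duration $t+s$ ending at $x$ into a
first part $\gamma$ of duration $t$ and a second part $\eta$. Taking the infimum
first over $\gamma$ and then over $\eta$, we find
\[
T^c_{t+s}f(x)=\inf_\eta\Phi^c_\eta\big(T^c_tf(\eta(0))\big)=T^c_sT^c_tf(x).
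\]
Items (ii) and (iii) follow by taking infima in \eqref{diff}.
\end{proof}

\begin{proposition}[Harnack-type inequality]\label{harnack}
Let $K=\lambda+\max_{\|v\|\leq1}|L(x,0,v)+c|$, the maximum being over the unit
ball bundle of $M$. For $f\in B(M)$ and $d(x,y)\leq\tau$,
\begin{equation}\label{H}
\sigma\big(T^c_\tau f(y)\big)\leq\sigma\big(f(x)\big)+K\tau.
\end{equation}
\end{proposition}

\begin{proof}
Join $x$ to $y$ in time $\tau$ by a geodesic of speed at most $1$, and solve
\eqref{ode} along it with $a=f(x)$. Then $|\dot r|\leq K\sqrt{1+r^2}$, so
$\sigma\circ r$ is $K$-Lipschitz. Finally $T^c_\tau f(y)\leq r(\tau)$.
\end{proof}

\subsection{The viscosity property}

\begin{lemma}\label{gen}
For $\phi\in C^\infty(M,\R)$ and $0\leq t\leq1$,
\[
\big\|T_t\phi-\phi+tH(\cdot,\phi,\phi_x)\big\|_0\leq Ct^2,
\]
where $C$ depends on $\phi$ only through an upper bound for its $C^2$ norm.
\end{lemma}

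\begin{proof}
Put $\psi(x,s)=\phi(x)-sH(x,\phi(x),\phi_x(x))$. The error
\[
R:=\psi_s+H(x,\psi,\psi_x)=H(x,\psi,\psi_x)-H(x,\phi,\phi_x)
\]
satisfies $|R|\leq C_1s$ on $M\times[0,1]$, with $C_1$ as in the statement. Let
$\gamma:[0,t]\to M$ end at $x$, and let $r$ solve \eqref{ode} with $c=0$ and
$a=\phi(\gamma(0))$. Lemma \ref{voc} applies to
\[
z(s)=r(s)-\psi(\gamma(s),s),\qquad
g=L(\gamma,\psi,\dot\gamma)-\langle\psi_x,\dot\gamma\rangle-\psi_s,
\]
and $z(0)=0$. By \eqref{fenchel} we have $g\geq-R$, so
$z(t)\geq-C_1e^\lambda t^2$ for every $\gamma$. Since $M$ is compact, the
equation $\dot\gamma=\frac{\partial H}{\partial p}(\gamma,\psi,\psi_x)$ has a
solution on $[0,t]$ with $\gamma(t)=x$. For this curve $g=-R$, so
$z(t)\leq C_1e^\lambda t^2$. Hence
$|T_t\phi(x)-\psi(x,t)|\leq C_1e^\lambda t^2$.
\end{proof}

\begin{proposition}\label{visc}
Let $f\in B(M)$. If $w(x,t)=T^c_tf(x)$ is continuous, then it is a viscosity
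solution of $w_t+H(x,w,w_x)=c$.
\end{proposition}

\begin{proof}
Replacing $H$ by $H-c$, we may take $c=0$. As usual, it suffices to consider
smooth test functions $\phi$ that equal $w$ at a point $(x_0,t_0)$ and lie on
one side of $w$ on a whole slab $M\times[t_0-\delta,t_0+\delta]$. (Make the
extremum strict, approximate in $C^1$, add a constant, and modify $\phi$ away
from the point of contact.) If $w\leq\phi$, then for small $s>0$ monotonicity
and Lemma \ref{gen} give
\begin{align*}
\phi(x_0,t_0)=T_s\big[w(\cdot,t_0-s)\big](x_0)
&\leq T_s\big[\phi(\cdot,t_0-s)\big](x_0)\\
&=\phi(x_0,t_0-s)-sH\big(x_0,\phi(x_0,t_0),\phi_x(x_0,t_0)\big)+O(s^2).
\end{align*}
Dividing by $s$ and letting $s\to0$ yields $\phi_t+H(x,w,\phi_x)\leq0$ at
$(x_0,t_0)$. If $w\geq\phi$, the inequalities are reversed.
\end{proof}

\section{Application I: The evolutionary equation}

Theorem \ref{thehj} follows from Proposition \ref{basic}(i) together with
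Propositions \ref{cauchy} and \ref{ident} below.

\subsection{Existence and uniqueness}\label{sec:cauchy}

We need the comparison principle only in its easy classical form, in which one
of the two functions is Lipschitz. A proof is given in the Appendix.

\begin{lemma}\label{comp}
Let $w_1,w_2\in C(M\times[0,S],\R)$ be a viscosity subsolution and a viscosity
supersolution of \eqref{ehj} on $M\times(0,S)$, and let one of them be
Lipschitz. If $w_1\leq w_2$ at $t=0$, then $w_1\leq w_2$ everywhere.
\end{lemma}

\begin{proposition}\label{cauchy}
For $\varphi\in C(M,\R)$, the function $w(x,t)=T_t\varphi(x)$ is continuous on
$M\times[0,+\infty)$ and is the only continuous viscosity solution of
\eqref{ehj} with initial value $\varphi$.
\end{proposition}

\begin{proof}
Fix $S>0$ and suppose first that $\varphi$ is smooth. By Proposition
\ref{basic} and Lemma \ref{gen},
\[
\|T_{t+s}\varphi-T_t\varphi\|_0\leq e^{\lambda t}\|T_s\varphi-\varphi\|_0
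\leq Ce^{\lambda t}s,\qquad 0\leq s\leq1.
\]
So $w$ is $C'$-Lipschitz in $t$ on $M\times[0,S+D]$ for some $C'$. For $t\leq S$
and $\tau=d(x,y)$, inequality \eqref{H} gives
\[
\sigma(w(y,t))\leq\sigma(w(y,t+\tau))+C'\tau\leq\sigma(w(x,t))+(K+C')\tau.
\]
As $w$ is bounded on $M\times[0,S]$, it is Lipschitz there.

For continuous $\varphi$, choose smooth functions
$\varphi^-_k\leq\varphi\leq\varphi^+_k$ converging uniformly to $\varphi$. By
Proposition \ref{basic}(ii), $T_t\varphi^\pm_k\to w$ uniformly on
$M\times[0,S]$. Thus $w$ is continuous, and Proposition \ref{visc} shows that
$w$ and $T_t\varphi_k^\pm$ are viscosity solutions. Any continuous solution
$\tilde w$ with initial value $\varphi$ satisfies
$T_t\varphi^-_k\leq\tilde w(\cdot,t)\leq T_t\varphi^+_k$ by Lemma \ref{comp}.
Hence $\tilde w=w$.
\end{proof}

\subsection{The representation formula}\label{sec:rep}

Formula \eqref{rep} results from the next proposition on sorting the curves in
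\eqref{defT} by their starting point.

\begin{proposition}\label{ident}
For $x,y\in M$, $a\in\R$ and $t>0$, we have
$h_{y,a}(x,t)=\min_\gamma\Phi_\gamma(a)$, where $\gamma:[0,t]\to M$ runs over
the curves from $y$ to $x$.
\end{proposition}

\begin{proof}
Write $h=h_{y,a}$ and let $\xi$ be a minimizer in \eqref{iaf}. Proposition
\ref{VP} says that $h(x,t)=\Phi_\xi(a)$. It remains to prove
$h(x,t)\leq\Phi_\gamma(a)$ for an arbitrary $\gamma$.

We first check that, for $0<\eps<t$ and every curve $\eta:[\eps,t]\to M$,
\begin{equation}\label{dom}
h(\eta(t),t)\leq\Phi_\eta\big(h(\eta(\eps),\eps)\big).
\end{equation}
Let $k(s)=h(\eta(s),s)$ and $\eps\leq s_0<s\leq t$. Testing \eqref{iaf} with a
minimizer for $h(\eta(s_0),s_0)$ followed by $\eta|_{[s_0,s]}$ gives
$k(s)-k(s_0)\leq\int_{s_0}^sL(\eta,k,\dot\eta)$. Let $\rho$ solve
$\dot\rho=L(\eta,\rho,\dot\eta)$ with $\rho(\eps)=k(\eps)$, and put $z=k-\rho$.
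If $z(t)>0$, take for $s_0$ the last zero of $z$. Then
$0\leq z(s)\leq\lambda\int_{s_0}^sz$ on $[s_0,t]$, and Gronwall's inequality
gives the contradiction $z(t)=0$. This proves \eqref{dom}.

Now let $\eps<t/2$. Let $\eta$ be a shortest geodesic from $\xi(\eps)$ to
$\gamma(2\eps)$ on $[\eps,2\eps]$, and let $\eta=\gamma$ on $[2\eps,t]$. Since
$\xi(0)=\gamma(0)$, the speed of the geodesic stays bounded as $\eps\to0$. By
Lemma \ref{voc} and Proposition \ref{VP}, both
\[
a_\eps:=\Phi_{\eta|_{[\eps,2\eps]}}\big(h(\xi(\eps),\eps)\big)
\quad\text{and}\quad b_\eps:=\Phi_{\gamma|_{[0,2\eps]}}(a)
\]
therefore tend to $a$. From \eqref{dom} and \eqref{diff},
\[
h(x,t)\leq\Phi_{\gamma|_{[2\eps,t]}}(a_\eps)
\leq\Phi_\gamma(a)+e^{\lambda t}|a_\eps-b_\eps|.
\]
Letting $\eps\to0$ finishes the proof.
\end{proof}

\section{Application II: The ergodic problem}

Define two subsets of $C(M,\R)\times\R$ by
\begin{align*}
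P^+&=\big\{(\varphi,c)\ :\ \inf\nolimits_M(T^c_n\varphi-\varphi)>0
\text{ for some integer }n\geq1\big\},\\
P^-&=\big\{(\varphi,c)\ :\ \sup\nolimits_M(T^c_n\varphi-\varphi)<0
\text{ for some integer }n\geq1\big\}.
\end{align*}

\subsection{Proof of Theorem \ref{thshj}}

\noindent\textbf{Step 1. Choice of $c$.} The sets $P^\pm$ are open by
Proposition \ref{basic}(ii). They are disjoint, since $T^c_n\varphi>\varphi$ and
$T^c_m\varphi<\varphi$ would give, by iteration, both $T^c_{mn}\varphi>\varphi$
and $T^c_{mn}\varphi<\varphi$. Fix $\varphi$. By Proposition \ref{basic}(iii),
the line $\{\varphi\}\times\R$ meets both sets. As the line is connected, it
contains a point $(\varphi,c)\notin P^+\cup P^-$.

\vskip0.2cm
\noindent\textbf{Step 2. The orbit is bounded.} Since
$(\varphi,c)\notin P^+\cup P^-$, for all integers $m,n\geq1$ we have
\[
\inf\nolimits_MT^c_m\varphi\leq\|\varphi\|_0,\qquad
\sup\nolimits_MT^c_n\varphi\geq-\|\varphi\|_0.
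\]
Given $t\geq D+1$, choose $m$ and $n$ so that $t-m$ and $n-t$ lie in $[D,D+1]$.
Applying \eqref{H} from time $t$ to time $n$, and from time $m$ to time $t$, we
get for every $x$
\[
\sigma\big(\sup\nolimits_MT^c_n\varphi\big)-K(D+1)
\leq\sigma\big(T^c_t\varphi(x)\big)
\leq\sigma\big(\inf\nolimits_MT^c_m\varphi\big)+K(D+1).
\]
Hence $|\sigma(T^c_t\varphi)|\leq\sigma(\|\varphi\|_0)+K(D+1)$. Boundedness for
$t\leq D+1$ was noted after \eqref{defT}.

\vskip0.2cm
\noindent\textbf{Step 3. The lower limit is a solution.} The functions
$f_s=\inf_{t\geq s}T^c_t\varphi$ are uniformly bounded and increase to
$u=\liminf_{t\to+\infty}T^c_t\varphi$. By Proposition \ref{basic}(i),
\[
T^c_\tau f_s=f_{s+\tau}\geq f_s.
\]
Thus \eqref{H} with $\tau=d(x,y)$ gives
$\sigma(f_s(y))\leq\sigma(f_s(x))+Kd(x,y)$. So the $f_s$ are equi-Lipschitz, $u$
is Lipschitz, and $f_s\to u$ uniformly. Letting $s\to+\infty$ in
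$T^c_\tau f_s=f_{s+\tau}$, we obtain $T^c_\tau u=u$ for all $\tau\geq0$ from
Proposition \ref{basic}(ii). By Proposition \ref{visc}, used with test functions
independent of $t$, the function $u$ is a viscosity solution of \eqref{shj}.
\hfill$\Box$

\subsection{The set of admissible constants}

Replacing the line in Step 1 by a segment recovers a later result of K.~Wang and
J.~Yan.

\begin{corollary}[\cite{WY}]
The constants $c$ for which \eqref{shj} has a viscosity solution form an
interval.
\end{corollary}

\begin{proof}
Let $u_1$, $u_2$ be solutions for the constants $c_1$, $c_2$, and let
$c_1<c<c_2$. Uniqueness in Theorem \ref{thehj} gives $T^{c_i}_1u_i=u_i$. By
Proposition \ref{basic}(iii), $(u_1,c)\in P^+$ and $(u_2,c)\in P^-$. The segment
joining these two points therefore contains a point
$(\varphi,c)\notin P^+\cup P^-$, and Steps 2 and 3 apply to it.
\end{proof}

\section{Appendix: Proof of Lemma \ref{comp}}

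This is the doubling of variables of \cite{CL,CEL}. Embed $M$ in $\R^N$, so that
$d$ is equivalent to the Euclidean distance. Regard $p\in\R^N$ as a covector at
any point of $M$ by restriction. The functions $U=e^{-\lambda t}w_1$ and
$V=e^{-\lambda t}w_2$ are a subsolution and a supersolution of
$W_t+G(x,t,W,W_x)=0$, where
\[
G(x,t,r,p)=\lambda r+e^{-\lambda t}H(x,e^{\lambda t}r,e^{\lambda t}p)
\]
is continuous, and nondecreasing in $r$ by (H3).

If the conclusion fails, then
$\mu:=\sup_{M\times[0,S)}\big(U-V-\frac{\delta}{S-t}\big)>0$ for some
$\delta>0$. For $\eps>0$, let $(x,t,y,s)$ maximize
\[
U(x,t)-V(y,s)-\frac{\delta}{S-t}-\frac{|x-y|^2+|t-s|^2}{2\eps}
\]
over $M\times[0,S)\times M\times[0,S]$. The maximum is at least $\mu$. Hence
$U(x,t)-V(y,s)\geq\mu$, $|x-y|+|t-s|=O(\sqrt\eps)$, and $t$ stays away from $S$
as $\eps\to0$. Since $U\leq V$ at time $0$, uniform continuity shows that
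$t,s\in(0,S)$ for small $\eps$. The vector $p=(x-y)/\eps$ stays bounded: compare
the maximum with the value at $(y,t,y,s)$ if $U$ is Lipschitz, and with the
value at $(x,t,x,s)$ if $V$ is. The two viscosity inequalities are
\[
\frac{\delta}{(S-t)^2}+\frac{t-s}{\eps}+G\big(x,t,U(x,t),p\big)\leq0\leq
\frac{t-s}{\eps}+G\big(y,s,V(y,s),p\big).
\]
Subtracting, and using $U(x,t)>V(y,s)$, we get
\[
\frac{\delta}{S^2}\leq G\big(y,s,V(y,s),p\big)-G\big(x,t,V(y,s),p\big).
\]
The right-hand side tends to $0$ with $\eps$, because $G$ is uniformly
continuous on compact sets. This is a contradiction. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AGLM} L. Alvarez, F. Guichard, P.-L. Lions and J.-M. Morel, Axioms and
fundamental equations of image processing, \emph{Arch. Rational Mech. Anal.}
\textbf{123} (1993), 199--257.

\bibitem{Bit} S. Biton, Nonlinear monotone semigroups and viscosity solutions,
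\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{18} (2001),
383--402.

\bibitem{CCJWY} P. Cannarsa, W. Cheng, L. Jin, K. Wang and J. Yan, Herglotz'
variational principle and Lax-Oleinik evolution, \emph{J. Math. Pures Appl.}
\textbf{141} (2020); arXiv:1907.05769.

\bibitem{CCWY} P. Cannarsa, W. Cheng, K. Wang and J. Yan, Herglotz' generalized
variational principle and contact type Hamilton-Jacobi equations,
arXiv:1804.03411.

\bibitem{CEL} M. G. Crandall, L. C. Evans and P.-L. Lions, Some properties of
viscosity solutions of Hamilton-Jacobi equations, \emph{Trans. Amer. Math. Soc.}
\textbf{282} (1984), 487--502.

\bibitem{CL} M. G. Crandall and P.-L. Lions, Viscosity solutions of
Hamilton-Jacobi equations, \emph{Trans. Amer. Math. Soc.} \textbf{277} (1983),
1--42.

\bibitem{Fat97} A. Fathi, Th\'eor\`eme KAM faible et th\'eorie de Mather sur les
syst\`emes lagrangiens, \emph{C. R. Acad. Sci. Paris S\'er. I Math.}
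\textbf{324} (1997), 1043--1046.

\bibitem{Fat08} A. Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics},
preliminary version 10, 2008.

\bibitem{IWWY} H. Ishii, K. Wang, L. Wang and J. Yan, Hamilton-Jacobi equations
with their Hamiltonians depending Lipschitz continuously on the unknown,
arXiv:2108.11216.

\bibitem{IS} R. Iturriaga and H. S\'anchez Morgado, Weak KAM theorems for
subriemannian Lagrangians depending on the unknown function, arXiv:2607.07966.

\bibitem{JMT} W. Jing, H. Mitake and H. V. Tran, Generalized ergodic problems:
existence and uniqueness structures of solutions, \emph{J. Differential
Equations} \textbf{268} (2020); arXiv:1902.05034.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, Homogenization
of Hamilton-Jacobi equations, unpublished manuscript, 1987.

\bibitem{NWY} P. Ni, L. Wang and J. Yan, A representation formula of the
viscosity solution of the contact Hamilton-Jacobi equation and its applications,
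arXiv:2101.00446.

\bibitem{WWY17} K. Wang, L. Wang and J. Yan, Implicit variational principle for
contact Hamiltonian systems, \emph{Nonlinearity} \textbf{30} (2017), 492--515.

\bibitem{WWY19} K. Wang, L. Wang and J. Yan, Variational principle for contact
Hamiltonian systems and its applications, \emph{J. Math. Pures Appl.}
\textbf{123} (2019), 167--200; arXiv:1702.04451.

\bibitem{WY} K. Wang and J. Yan, Ergodic problems for contact Hamilton-Jacobi
equations, arXiv:2107.11554.

\end{thebibliography}

\end{document}
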